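# Floquet-ADAPT-VQE with a Single Measurement: Optimal Shot Complexity for Periodically Driven Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Variational algorithms for periodically driven systems minimize the square of the extended Floquet Hamiltonian, which is expensive to measure. For $L$ qubits, Floquet-ADAPT-VQE groups this cost function into $O(L\log^2L)$ commuting sets and its pool gradients into $O(L^3\,\mathrm{polylog}\,L)$ sets. We show that this grouping can need order $L^4/\varepsilon^2$ shots to reach precision $\varepsilon$, even on an exact Floquet state. We replace it by one randomized measurement, which reads time and frequency jointly from the auxiliary register and measures each physical qubit separately. Near a Floquet state it gives the cost function in $O(L^2/\varepsilon^2)$ shots and the quasienergy in $O(L/\varepsilon^2)$ shots. For a new, complete operator pool it gives all gradients in $O(L\log L/\varepsilon^2)$ shots. We prove that no adaptive product measurement does better in the worst case, apart from the logarithm. The same measurement yields the micromotion of local observables with a number of shots independent of $L$. The new pool also prepares the Floquet state at any time without ancillas or postselection. The results hold for any finite number of drive harmonics and need no geometric locality or simulation of time evolution.

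## 1 Introduction

Periodic driving produces phenomena with no equilibrium analogue, including time crystals and Floquet topological phases [1]. They are described by quasienergies, Floquet states and the motion of observables within a period. All three follow from a time-independent eigenvalue problem on a space that contains an auxiliary register for the Fourier index [2].

Fault-tolerant algorithms solve this problem with nearly optimal query complexity [3], and optimal simulation of time-dependent Hamiltonians is now available [4]. Variational algorithms avoid simulating the drive. Fauseweh and Zhu [5] minimized the squared extended Hamiltonian using a small auxiliary space. Kumar, Shirali, Mayhall, Economou and Barnes [6] treated arbitrary truncations and combined this cost function with ADAPT-VQE [7]. For a geometrically local Hamiltonian with one harmonic, they obtained $O(L\log^2L)$ commuting sets for the cost function and $O(L^3\,\mathrm{polylog}\,L)$ for the gradients. They left measurement strategies and pools tailored to the Floquet setting as open problems.

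A count of commuting sets does not determine the number of shots. In a Floquet state the auxiliary and physical energies can each fluctuate by an amount of order $L$, although their sum is sharp. Measuring them on different shots loses this cancellation. In addition, the micromotion circuits of Ref. [6] postselect on an event of probability $1/\mathrm{poly}(L)$.

Existing measurement methods do not remove these costs. Classical shadows [8] and derandomized shallow shadows [9] have been applied to static energy variances. Their guarantees are state independent, and such a guarantee cannot fall below order $L^4/\varepsilon^2$ for an observable whose range is of order $L^2$. Zambrano [10] showed that local shadows add only $O(L)$ to the variance of a static energy estimate. That bound concerns the first moment and involves no auxiliary register. Data reuse [11] and commutator grouping [12] reduce the gradient overhead of static ADAPT-VQE.

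In this paper, we determine the shot complexity of the Floquet cost function under product measurements. We combine local shadows with a discrete version of the Arthurs–Kelly joint measurement of conjugate variables [13]. Each shot then samples the whole extended Hamiltonian with an error of order $\sqrt L$. Our main technical results are a fourth-moment bound for this error, valid on every state, and a matching information-theoretic lower bound. To our knowledge, the resulting tight bound for the squared Hamiltonian is new for static systems as well.

Section 2 reviews the setting. Section 3 presents the algorithm and its guarantees, Sec. 4 applies them to the driven XYZ model, and Sec. 5 concludes. The proofs are in the appendices.

Throughout, $\kappa$ denotes a constant that depends only on the maximum Pauli weight $w$ and may change between lines. We write $\mathrm{sd}$ for standard deviation and omit tensor-product signs.

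## 2 Primer on Floquet systems and ADAPT-VQE

### 2.1 Floquet system

We consider

$$H(t)=\sum_P\sum_{|r|\le R}h_{P,r}\,e^{ir\Omega t}P,\qquad \max_i\sum_{P\ni i}\sum_r|h_{P,r}|\le J. \tag{1}$$

Here $R\ge1$, the $P$ are non-identity Pauli strings of weight at most $w$, and $P\ni i$ means that $P$ acts on qubit $i$. Long-range interactions are allowed. Two energy scales will recur:

$$\Lambda=J+R\Omega,\qquad \sigma=\Lambda\sqrt L .$$

We call the auxiliary register the *clock*. It has basis $|n\rangle$ with $n\in\mathbb Z$, index operator $\hat n$, and shift $S|n\rangle=|n+1\rangle$. A vector $\psi=\sum_n|n\rangle\psi_n$ represents the periodic function $\psi(t)=\sum_ne^{in\Omega t}\psi_n$, on which $S$ acts as $e^{i\Omega t}$. The extended Floquet Hamiltonian, shifted by $\lambda$, is

$$K=\Omega\hat n+H-\lambda,\qquad H=\sum_{P,r}h_{P,r}S^rP. \tag{2}$$

Its eigenvalues are $\epsilon_\alpha+n\Omega-\lambda$, where $\epsilon_\alpha$ are the quasienergies. For any operator $F=\sum F_{P,r}S^rP$ we set $\|F\|_1=\sum|F_{P,r}|$. Thus $\|H\|_1\le JL$.

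### 2.2 ADAPT-VQE

The cost function is $C=\langle K^2\rangle$ [5, 6, 14]. Trial states occupy finitely many clock levels, but we never truncate $K$. By the spectral theorem, some quasienergy therefore lies within $\sqrt C$ of $\lambda$ modulo $\Omega$.

ADAPT-VQE repeatedly appends a gate $e^{-i\theta A}$ and then reoptimizes all angles. It selects the pool operator $A$ whose gradient

$$g_A=i\langle[A,K^2]\rangle=\langle\{F_A,K\}\rangle,\qquad F_A=i[A,K], \tag{3}$$

has the largest magnitude.

## 3 Floquet-ADAPT-VQE with a single measurement

### 3.1 Joint measurement of time and frequency

A time error $\delta t$ changes $H(t)$ by order $L\,\delta t$, and the accompanying frequency error is of order $1/\delta t$. The two balance at $\delta t\sim L^{-1/2}$. Accordingly, let $W$ be the smallest power of two with $W\ge9R\sqrt L$.

We introduce a *ruler* register with levels $-2W\le m<2W$, prepared in the state

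$$g_m=\sqrt{\frac4{3W}}\cos^2\frac{\pi m}{2W}\quad(|m|\le W),\qquad g_m=0\ \text{ otherwise}. \tag{4}$$

Let $c_r=\sum_mg_{m+r}g_m$ and $v=\sum_mm^2g_m^2$. One shot has three steps.

1. Add the ruler to the clock, $|n,m\rangle\mapsto|n+m,m\rangle$, and measure the clock. Call the outcome $\nu$.
2. Measure the ruler in the Fourier basis $|\vartheta\rangle\propto\sum_me^{im\vartheta}|m\rangle$, where $\vartheta$ is a multiple of $2\pi/(4W)$.
3. Measure each physical qubit $i$ in an independent, uniformly random basis $b_i\in\{X,Y,Z\}$.

The clock is padded so that the addition does not overflow. The ruler has $\frac12\log_2L+\log_2R+O(1)$ qubits. On $2W$ levels the state (4) has three Fourier components, so it is prepared by a quantum Fourier transform. Steps 1 and 2 thus take a number of gates quadratic in the number of auxiliary qubits. The measurement depends only on $L$ and $R$.

### 3.2 Estimators and their measurement cost

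Let $\xi_P=3^{|P|}$ if the bases agree with $P$ on its support, and $\xi_P=0$ otherwise. Let $\widetilde P$ be $\xi_P$ times the product of the outcomes on that support [8]. Extend this linearly by

$$\widetilde F=\sum_{P,r}F_{P,r}\,c_r^{-1}e^{ir\vartheta}\,\widetilde P .$$

Products of such estimates are biased. To remove the bias, define

$$\Gamma(P,r;P',r')=\mathbb E[\xi_P\xi_{P'}]\frac{c_{r+r'}}{c_rc_{r'}}-1,$$

$$F\circ H=\tfrac12\sum F_{P,r}\,h_{P',r'}\,\Gamma(P,r;P',r')\,S^{r+r'}\{P,P'\}.$$

Here $\mathbb E[\xi_P\xi_{P'}]=3^k$ if the strings share $k$ qubits and agree on all of them, and it is zero otherwise. The single-shot estimators are

$$x=\Omega\nu+\widetilde H-\lambda,\qquad y=x^2-\Omega^2v-\widetilde{H\circ H},\qquad z_A=2\widetilde F_A\,x-2\,\widetilde{F_A\circ H}. \tag{5}$$

**Theorem 1.** For every pure or mixed trial state and every $\lambda$:

(a) $\mathbb Ex=\langle K\rangle$ and $\mathrm{Var}\,x\le\mathrm{Var}\,K+\kappa\sigma^2$.

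(b) $\mathbb Ey=C$ and $\mathrm{sd}\,y\le\mathrm{sd}(K^2)+\kappa\sigma(\sqrt C+\sigma)$.

(c) Let $A$ be Hermitian, with $\|A\|_1\le2$, Pauli weight at most two and harmonics $|r|\le1$. Then $\mathbb Ez_A=g_A$ and $\mathrm{sd}\,z_A\le\kappa\Lambda(\sqrt C+\sigma)$.

The proof is in Appendices A and B. The term $\mathrm{sd}(K^2)$ is the spread of an ideal projective measurement of $K^2$. It is unavoidable for estimators that are unbiased on all states, because $\sum_oy_oE_o=K^2$ implies $\sum_oy_o^2E_o\ge K^4$ for any POVM $\{E_o\}$.

Call a state *concentrated* if $\langle K^4\rangle=O(\sigma^4)$. This includes every state with $C=O(\Lambda^2)$ on a clock with cutoff $N_c=O(\Lambda L/\Omega)$ and $|\lambda|\le\Omega/2$. Indeed, $\langle K^4\rangle\le[\Omega(N_c+R)+JL+|\lambda|]^2C$.

Median-of-means estimation [8] now gives the following.

**Corollary 1.** On a concentrated state, precision $\varepsilon$ is reached with failure probability $\delta$ using

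- $O(L\Lambda^2\varepsilon^{-2}\log(1/\delta))$ shots for $\langle K\rangle$;
- $O(L^2\Lambda^4\varepsilon^{-2}\log(1/\delta))$ shots for $C$;
- $O(L\Lambda^4\varepsilon^{-2}\log(|\mathcal P|/\delta))$ shots for all gradients of a pool $\mathcal P$ whose operators satisfy Theorem 1(c).

The same data serve all three tasks and every $\lambda$. The bounds do not grow as $\Omega\to0$, although the clock does.

If the number of distinct circuits matters more than the number of shots, the random bases can be replaced by a fixed list. Every term of (5) involves at most $2w+1$ physical qubits. By a union bound, some list of $O(\log L)$ product bases contains every pattern on every such set [15]. Hence $O(\log L)$ fixed circuits determine the cost and all gradients. The variance bounds are claimed only for the randomized version.

### 3.3 Optimality

A *product measurement* is a POVM whose effects factorize over the clock and the individual physical qubits. This class contains our measurement. It also contains all single-qubit protocols with feed-forward, combined with arbitrary measurements of the clock.

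**Theorem 2.** For all $J,\Omega>0$ and $L\ge7$, there are a Hamiltonian (1) with $w=2$, a single-qubit Pauli operator $A$, and a family of density matrices supported on $|K|\le3J/2$ with the following property. Any protocol that applies adaptively chosen product measurements to successive copies, and reaches precision $\varepsilon$ with probability $2/3$ on each of these states, uses at least

$$c\,\frac{LJ^2}{\varepsilon^2}\ \text{ shots for }\langle K\rangle,\qquad c\,\frac{L^2J^4}{\varepsilon^2}\ \text{ shots for }C,\qquad c\,\frac{LJ^4}{\varepsilon^2}\ \text{ shots for }g_A .$$

Here $c>0$ is absolute. We assume $\varepsilon\le J/14$ in the first case and $\varepsilon\le J^2/14$ in the others.

These states are concentrated. At fixed $w,R,J,\Omega$, Corollary 1 is therefore optimal in $L$ and $\varepsilon$, up to the logarithm of the pool size. Appendix C gives the proof and extends it to constant-depth measurement circuits on a chain.

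### 3.4 Operator pool and preparation of Floquet states

Theorem 1(c) does not cover the pool of Ref. [6], whose auxiliary Pauli strings can shift $n$ by large amounts. We use instead the *rotating pool*. It consists of all physical Pauli strings of weight one or two, together with

$$A=\cos(\Omega t)\,P\pm\sin(\Omega t)\,P'. \tag{6}$$

Here $P$ and $P'$ have the same support, of size one or two, and differ on exactly one qubit. The pool has $O(L^2)$ elements, and each satisfies the hypothesis of Theorem 1(c). Time-dependent variational parameters are also used in Ref. [16] to approximate the propagator.

**Theorem 3.** Let $\psi=V|0\rangle\phi_{\rm p}$, where $\phi_{\rm p}$ is a physical reference state and $V$ is a product of $G$ gates from the rotating pool.

(a) The state $\psi$ is supported on $|n|\le G$. It is prepared exactly with $n_a=O(\log(G+W))$ clock qubits and $O(Gn_a+n_a^2)$ gates.

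(b) For every $t$, $\psi(t)$ is prepared from $\phi_{\rm p}$ by $O(G)$ gates on the physical qubits alone, with probability one.

(c) The ruler register can be omitted. Draw $\vartheta$ uniformly from its $4W$ values, start the clock in $\sum_me^{-im\vartheta}g_m|m\rangle$, apply $V$, and measure $\hat n$ as $\nu$. The outcome distribution is unchanged.

(d) The pool is complete. For any $\phi_{\rm p}$ and any Floquet state with quasienergy $\lambda$, a sequence of such $\psi$ converges to that state uniformly in $t$, with $C\to0$.

The proof is in Appendix D.

> **Algorithm 1.**
> 1. Choose $\lambda$ and $\phi_{\rm p}$, and set $V=I$.
> 2. Collect shots as in Theorem 3(c), measuring the physical qubits in random bases.
> 3. Estimate $C$, $\langle K\rangle$ and all $g_A$ from these shots using (5). If the stopping criterion is met, go to step 5.
> 4. Append the pool gate with the largest $|g_A|$, reoptimize the angles using $y$, and return to step 2.
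> 5. Output the quasienergy estimate $\lambda+\langle K\rangle$ and the circuit $V(t)$.

### 3.5 Expectation values of operators in time

With the rotating pool, an observable is measured directly on $\psi(t)$. For a general ansatz, Ref. [6] measures $(I+X)^{\otimes n_a}O$ after rotating the clock. For a Pauli string $O$ in a Floquet state, that estimator has variance at least $2^{n_a}-1$, which grows with $L$. Our measurement removes this growth for every ansatz.

**Theorem 4.** Let $\Phi$ be a normalized eigenvector of $K$, let $O$ be a Pauli string of weight at most $w$, and let $0<\varepsilon<1$. Set

$$\ell=2ew\Lambda/\Omega,\qquad \rho=\lceil\ell\ln(8e\ell/\varepsilon)\rceil,$$

and enlarge $W$ if necessary so that $W\ge3\rho$. If $\|\psi-\Phi\|\le\varepsilon/[8(2\rho+1)]$, then

$$u(t)=\widetilde O\sum_{|r|\le\rho}c_r^{-1}e^{ir(\Omega t-\vartheta)} \tag{7}$$

estimates $\langle\Phi(t)|O|\Phi(t)\rangle$ with bias at most $\varepsilon/2$ and variance at most $\kappa\rho$, for every $t$.

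One set of $O(\rho\,\varepsilon^{-2}\log(M/\delta))$ shots therefore gives any $M$ pairs $(O,t)$ to precision $\varepsilon$. This number does not depend on $L$. The proof is in Appendix E.

## 4 Application to the driven XYZ model

### 4.1 Model and estimator

The model studied in Ref. [6] is

$$H(t)=\sum_{j=1}^{L-1}\sum_{\mu\in\{X,Y,Z\}}J_\mu(t)\,\mu_j\mu_{j+1}+B(t)\sum_{j=1}^LZ_j,$$

with $J_\mu(t)=\bar J_\mu+\delta J_\mu\cos\Omega t$ and $B(t)=\bar B+\delta B\cos\Omega t$. It satisfies (1) with $w=2$, $R=1$ and

$$J=2\sum_\mu(|\bar J_\mu|+|\delta J_\mu|)+|\bar B|+|\delta B| .$$

If $s_j=\pm1$ are the qubit outcomes, then

$$x=\Omega\nu-\lambda+9\sum_{j:\,b_j=b_{j+1}}\Big(\bar J_{b_j}+\delta J_{b_j}\frac{\cos\vartheta}{c_1}\Big)s_js_{j+1}+3\Big(\bar B+\delta B\frac{\cos\vartheta}{c_1}\Big)\sum_{j:\,b_j=Z}s_j .$$

### 4.2 Resource estimation

The advantage over grouping already appears when only $\delta B=J$ is nonzero. Then

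$$\Phi(t)=e^{-ia\sin\Omega t}|{\uparrow}\cdots{\uparrow}\rangle,\qquad a=JL/\Omega,$$

is a Floquet state with quasienergy zero. Take $\lambda=0$. Parseval's identity gives $\langle\hat n^2\rangle=a^2/2$ and $\langle\hat n^4\rangle=3a^4/8+a^2/2$.

The part of $K^2$ that is diagonal in the clock index is $\Omega^2\hat n^2+\frac12J^2(\sum_jZ_j)^2$. Its second term is constant on $\Phi$, so its variance is

$$\Omega^4\big(a^4/8+a^2/2\big)\ge J^4L^4/8 .$$

The partition of Ref. [6] measures this part separately from the terms that shift the clock. Splitting it into further groups cannot help, since standard deviations are subadditive. The grouped sample-mean estimator therefore needs at least $J^4L^4/(8\varepsilon^2)$ shots for root-mean-square error $\varepsilon$, up to truncation corrections. Theorem 1 needs $O(\Lambda^4L^2/\varepsilon^2)$.

| Feature | Ref. [6] | This work | Lower bound (Theorem 2) |
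|---|---|---|---|
| Settings, cost function | $O(L\log^2L)$ | one randomized, or $O(\log L)$ fixed | |
| Settings, all gradients | $O(L^3\,\mathrm{polylog}\,L)$ | the same settings | |
| Shots, cost function | $\gtrsim L^4/\varepsilon^2$ on the example above | $O(L^2/\varepsilon^2)$ | $\gtrsim L^2/\varepsilon^2$ |
| Shots, all gradients | not analyzed | $O(L\log L/\varepsilon^2)$ | $\gtrsim L/\varepsilon^2$ |
| Shots, quasienergy | not analyzed | $O(L/\varepsilon^2)$ | $\gtrsim L/\varepsilon^2$ |
| Micromotion variance | $\ge2^{n_a}-1$ | independent of $L$ | |
| Probability of preparing $\psi(t)$ | $2^{-n_a}$ | $1$ | |

*Table 1. Resources on concentrated states at fixed $w,R,J,\Omega$. Our gradient and state-preparation entries use the rotating pool. The other entries hold for any ansatz.*

## 5 Conclusions and Outlook

We have shown that the squared extended Floquet Hamiltonian has shot complexity $\Theta(L^2/\varepsilon^2)$ on concentrated states under product measurements. One randomized measurement attains this bound, and its data also give the quasienergy, all gradients of a complete pool, and the micromotion.

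These results concern the cost of each evaluation. Completeness does not bound the ansatz length or guarantee that the greedy optimization converges. The lower bound is a worst-case statement over density matrices, and it does not apply to protocols that simulate the drive, such as phase estimation [3]. We have not optimized the constants and report no numerical tests. It remains open how the shot count depends on measurement depth once that depth grows with $L$.

## Appendix A: Properties of the joint measurement

We regard $g$ as a vector in $\ell^2(\mathbb Z)$, with index operator $\hat n'$ and shift $S'$. It is normalized because $\sum_{m=-W}^{W-1}\cos^4(\pi m/2W)=3W/4$. Since $g$ is real and even, $c_r=c_{-r}=\langle g|S'^r|g\rangle$. The substitution $m\to-m-r$ gives

$$\langle g|\{\hat n',S'^r\}|g\rangle=\sum_m(2m+r)g_{m+r}g_m=0. \tag{A1}$$

**Lemma A1.** Fix the bases. Consider a polynomial in $\nu$, $e^{\pm i\vartheta}$ and the qubit outcomes, of degree at most $2W$ in $e^{\pm i\vartheta}$. Its mean equals the expectation, in $\psi\otimes g$, of the same polynomial in the commuting operators $\hat n+\hat n'$, $(SS'^{-1})^{\pm1}$ and the measured Pauli operators.

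**Proof.** After the addition, $\hat n+\hat n'$ becomes the clock index, and $SS'^{-1}$ lowers the ruler index at fixed $\nu$. Step 2 measures the cyclic lowering operator, which has eigenvalue $e^{i\vartheta}$ on $|\vartheta\rangle$. The ruler is supported on $|m|<W$ and has $4W$ levels. Cyclic and ordinary shifts by at most $2W$ have the same matrix elements on this support. $\square$

**Lemma A2.** If $|r|\le W/3$, then $\frac12\le c_r\le1$. Put $Q_r=S'^{-r}/c_r-1$. For $|r|,|r'|\le3R$,

$$\|Q_rg\|\le\frac3{\sqrt L},\qquad\|Q_rQ_{r'}g\|\le\frac9L,\qquad\|\hat n'Q_rg\|,\ \|Q_r\hat n'g\|\le78R .$$

**Proof.** Extend $\cos^2(\pi m/2W)$ by zero to real $|m|>W$. Its derivative is bounded by $\pi/(2W)$ and has Lipschitz constant $\pi^2/(2W^2)$. At most $2W$ first differences and $2W+1$ second differences are nonzero. Hence $\|(S'-1)g\|\le3/W$ and $\|(S'-1)^2g\|\le9/W^2$.

The operator $S'^r-1$ equals $S'-1$ times a sum of $|r|$ commuting unitaries. Therefore

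$$\|(S'^r-1)g\|\le\frac{3|r|}W,\qquad\|(S'^r-1)(S'^{r'}-1)g\|\le\frac{9|rr'|}{W^2}.$$

It follows that $1-c_r=\frac12\|(S'^r-1)g\|^2\le9r^2/(2W^2)$, which proves the bound on $c_r$.

For $|r|,|r'|\le3R$, these three quantities are at most $L^{-1/2}$, $L^{-1}$ and $(2L)^{-1}$. Writing $Q_r=[(S'^{-r}-1)+(1-c_r)]/c_r$ gives the first two norm bounds. The vector $Q_rg$ is supported on $|m|\le4W/3$, and $W<18R\sqrt L$, so $\|\hat n'Q_rg\|\le72R$. Finally, $\|[\hat n',Q_r]\|\le6R$. $\square$

**Lemma A3.** If $|P|\le w+1$ and $|r|\le2R$, then

$$\sum_{P',r'}|h_{P',r'}|\,|\Gamma(P,r;P',r')|\le\kappa J.$$

**Proof.** If $P'$ is disjoint from $P$, then $\Gamma=\langle g|Q_rQ_{r'}|g\rangle$, so $|\Gamma|\le9/L$. These terms have total weight at most $JL$. If the strings overlap, then $|\Gamma|\le4\cdot3^w+1$, and the total weight is at most $(w+1)J$. $\square$

In particular, $\|H\circ H\|_1\le\kappa J^2L$ and $\|F_A\circ H\|_1\le\kappa J\|F_A\|_1$. Also, any $F$ of weight at most $2w+1$ and harmonics $|r|\le3R$ satisfies

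$$\mathbb E\widetilde F=\langle F\rangle,\qquad|\widetilde F|\le\kappa\|F\|_1. \tag{A2}$$

## Appendix B: Measurement cost of the cost function and gradients

We prove Theorem 1. By purification we may assume that $\psi$ is pure. Write $\Psi=\psi\otimes g$. For a vector that depends on the bases $b$, let $\|\cdot\|_*=(\mathbb E_b\|\cdot\|^2)^{1/2}$.

### B.1 First and second moments

By Lemma A1, the moments of $x$ up to the fourth are those of $\hat x=K+D$, where

$$D=\Omega\hat n'+\sum_{P,r}h_{P,r}S^rP\,\zeta_{P,r},\qquad\zeta_{P,r}=\xi_PS'^{-r}/c_r-1 .$$

The operators $\zeta_{P,r}$ commute with each other and satisfy $\zeta_{P,r}^\dagger=\zeta_{P,-r}$. Averaging over $b$ and $g$, and using (A1), gives

$$\overline{\hat n'}=\overline{\zeta_{P,r}}=\overline{\{\hat n',\zeta_{P,r}\}}=0,\qquad\overline{\zeta_{P,r}\zeta_{P',r'}}=\Gamma(P,r;P',r'). \tag{B1}$$

The operator $K$ does not depend on $b$ and does not act on the ruler. Hence

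$$\overline{\hat x}=K,\qquad\overline{\hat x^2}=K^2+N,\qquad N=\overline{D^2}=\Omega^2v+H\circ H. \tag{B2}$$

Since $v\le W^2$ and $\Omega W\le18\sigma$, Lemma A3 gives $\|N\|_1\le\kappa\sigma^2$. This proves (a). Together with (A2), it also gives $\mathbb Ey=C$.

### B.2 Fourth moment

**Lemma B1.** $\|D^2\Psi\|_*\le\kappa\sigma^2$.

**Proof.** Write $D=D_0+D_1+D_2$, with

$$D_0=\Omega\hat n',\qquad D_1=\sum h_{P,r}\xi_PS^rP\,Q_r,\qquad D_2=\sum h_{P,r}(\xi_P-1)S^rP .$$

*Products without $D_2$.* Use the triangle inequality, $\xi_P\le3^w$, $\|H\|_1\le JL$ and Lemma A2. For every $b$,

$$\|D_0^2\Psi\|\le\Omega^2W^2,\qquad\|D_0D_1\Psi\|,\ \|D_1D_0\Psi\|\le\kappa R\Omega JL,\qquad\|D_1^2\Psi\|\le\kappa J^2L .$$

*Products with one $D_2$.* The variables $\xi_P-1$ have mean zero and are independent for disjoint strings. So $\|D_2\phi\|_*\le\kappa J\sqrt L$ for any unit vector $\phi$ that does not depend on $b$. The operator $D_2$ does not act on the ruler, which gives

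$$\|D_0D_2\Psi\|_*=\|D_2D_0\Psi\|_*\le\kappa\,\Omega W\,J\sqrt L .$$

For every $b$ we also have

$$\|D_1D_2\Psi\|+\|D_2D_1\Psi\|\le3^w\sum_{P,r}|h_{P,r}|\,\|Q_rg\|\,\big(\|D_2\psi\|+\|D_2S^rP\psi\|\big).$$

The root mean square of the right-hand side is at most $\kappa\,JL\cdot L^{-1/2}\cdot J\sqrt L=\kappa J^2L$.

*The product $D_2^2$.* Put $a_P=\sum_r|h_{P,r}|$. Then

$$\|D_2^2\Psi\|_*^2\le\sum_{P_1,\dots,P_4}a_{P_1}\cdots a_{P_4}\Big|\mathbb E\prod_{k=1}^4(\xi_{P_k}-1)\Big| .$$

Each expectation is at most $3^{4w}$ in magnitude, and it vanishes unless every string overlaps another. A graph on four vertices with no isolated vertex contains a perfect matching or a star with three leaves. The strings overlapping a given string have total weight at most $wJ$. The sum is therefore at most

$$3^{4w}\big[3(JL\cdot wJ)^2+4JL(wJ)^3\big]\le\kappa J^4L^2 .$$

All nine products thus have norm at most $\kappa\sigma^2$. $\square$

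To prove (b), expand

$$\hat x^2-C=(K^2-C)+2DK+[K,D]+D^2$$

and apply each term to $\Psi$. The first has norm $\mathrm{sd}(K^2)$. By (B2),

$$\|DK\Psi\|_*^2=\langle K\psi|N|K\psi\rangle\le\kappa\sigma^2C .$$

Next, $[K,D]=\sum h_{P,r}[K,S^rP]\zeta_{P,r}$, and $\|[K,S^rP]\|\le R\Omega+2wJ\le2w\Lambda$. Equation (B1) and Lemma A3 give

$$\|[K,D]\Psi\|_*^2\le(2w\Lambda)^2\sum|h_{P,r}||h_{P',r'}|\,|\Gamma(P,-r;P',r')|\le\kappa\Lambda^2J^2L\le\kappa\sigma^4 .$$

Combining these with Lemma B1,

$$\big(\mathbb E(x^2-C)^2\big)^{1/2}\le\mathrm{sd}(K^2)+\kappa\sigma(\sqrt C+\sigma).$$

Finally, $y=x^2-\widetilde N$ and $|\widetilde N|\le\kappa\sigma^2$ by (A2). This proves (b).

### B.3 Gradients

The operator $F_A$ has weight at most $w+1$ and harmonics $|r|\le R+1$. Its norm satisfies $\|F_A\|_1\le2(\Omega+4J)\le8\Lambda$.

The variable $\widetilde F_A$ is represented by $F_A+D_A$, where $D_A=\sum(F_A)_{P,r}S^rP\zeta_{P,r}$. This operator commutes with $\hat x$. By (B1),

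$$\mathbb E[2\widetilde F_Ax]=\big\langle\,\overline{\{F_A+D_A,\,K+D\}}\,\big\rangle=\langle\{F_A,K\}\rangle+2\langle F_A\circ H\rangle .$$

Hence $\mathbb Ez_A=g_A$. By (A2) and Lemma A3, $|z_A|\le\kappa\Lambda(|x|+J)$. Since $\mathbb Ex^2\le C+\kappa\sigma^2$, part (c) follows. $\square$

## Appendix C: Lower bound for product measurements

### C.1 The hard instances

Let $M$ be the largest even integer with $3M+1\le L$. Form $M$ blocks of three qubits and single out one further qubit, labeled $0$. Any remaining qubits are idle. On each block $j$ define

$$O_j=(X_1Z_2+X_2Z_3+X_3Z_1)/\sqrt3 .$$

The three strings anticommute pairwise, so $O_j^2=I$. In a product state, each term obeys $|\langle X_a\rangle\langle Z_{a'}\rangle|\le\frac12(\langle X_a\rangle^2+\langle Z_{a'}\rangle^2)$. Summing the three terms gives

$$|\langle O_j\rangle|\le\sqrt3/2. \tag{C1}$$

Take $H=\frac J2(Z_0+\sum_jO_j)$, $\lambda=0$ and $A=X_0$.

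Let $p_0$ be the uniform distribution of signs $\chi_1,\dots,\chi_M,\alpha_1,\alpha_2,s$, conditioned on the event

$$\mathcal E=\Big\{\sum_j\chi_j=\alpha_1+\alpha_2\Big\}.$$

Before conditioning, $\mathcal E$ has probability $\pi_M=2^{-M-2}\binom{M+2}{M/2+1}$, which is of order $M^{-1/2}$. Under $p_0$ we have $\mathbb E\alpha_1=0$ and $\mathbb E\alpha_1\alpha_2=-1/(M+1)$.

For $0\le\eta\le\frac12$ let $p_\eta=(1+\eta f)p_0$, where $f$ is one of

$$f_1=\alpha_1,\qquad f_2=\alpha_1\alpha_2+\frac1{M+1},\qquad f_3=s\alpha_1 .$$

Define

$$\varrho_\eta=\mathbb E_{p_\eta}\Big[\omega_s\otimes\bigotimes_j\frac{I+\chi_jO_j}8\Big].$$

Here $\omega_s$ has the clock in $|0\rangle$, qubit $0$ in $(I+sY)/2$, and the idle qubits maximally mixed.

On each component of this mixture, $K=\frac J2(\alpha_1+\alpha_2+Z_0)$. Thus $|K|\le3J/2$, and

$$\langle K\rangle=\tfrac J2\,\mathbb E[\alpha_1+\alpha_2],\qquad C=\tfrac{J^2}4\big(3+2\,\mathbb E[\alpha_1\alpha_2]\big),\qquad g_A=J^2\,\mathbb E[s(\alpha_1+\alpha_2)] .$$

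Since $M\ge2$, the choices $f_1$, $f_2$ and $f_3$ shift these three quantities by at least $J\eta/3$, $J^2\eta/3$ and $J^2\eta/3$, respectively.

### C.2 Information per shot

**Lemma C1.** Let $q_\eta$ be the outcome distribution of any product measurement on $\varrho_\eta$. Then

$$\sum_o\frac{(q_\eta(o)-q_0(o))^2}{q_0(o)}=O(\eta^2M^{-p}),$$

with $p=2$ for $f_2$ and $p=1$ for $f_1$ and $f_3$. The implied constant is absolute.

**Proof.** Write each effect as $e_o\otimes\tau_o$. Here $\tau_o$ is a product density matrix on the blocks, and $e_o\ge0$ acts on everything else. Put $\beta_o(s)=8^{-M}\mathrm{Tr}(e_o\omega_s)$. Completeness of the POVM gives $\sum_o\beta_o(s)=1$ for each $s$.

Let $\mathbb E_o$ denote expectation over independent signs, where $\chi_j$ has mean $a_j=\mathrm{Tr}(\tau_oO_j)$ and $\alpha_1,\alpha_2,s$ are fair. Taking the trace block by block,

$$q_\eta(o)=\pi_M^{-1}\,\mathbb E_o\big[\beta_o(s)\,\mathbf 1_{\mathcal E}\,(1+\eta f)\big].$$

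We now use the Bernoulli-part decomposition [17]. By (C1), each $\chi_j$ can be generated as a fair sign with probability $\gamma=1-\sqrt3/2$, and otherwise as a sign of mean $a_j/(1-\gamma)$. Let $\mathcal I$ be the set of blocks where the fair sign was used, and put

$$k=|\mathcal I|+2,\qquad\Sigma=\alpha_1+\alpha_2-\sum_{j\in\mathcal I}\chi_j .$$

Given $\mathcal I$, the variable $\Sigma$ is a sum of $k$ fair signs, and $\mathcal E=\{\Sigma=\sum_{j\notin\mathcal I}\chi_j\}$.

Let $\varphi$ be the conditional expectation of $f$ given $\mathcal I$, $(\chi_j)_{j\notin\mathcal I}$, $\Sigma$ and $s$. By exchangeability of the $k$ signs, it equals

$$\frac\Sigma k,\qquad\frac{\Sigma^2-k}{k(k-1)}+\frac1{M+1},\qquad\frac{s\Sigma}k$$

in the three cases. Because $2\le k\le M+2$, we have $\varphi^2\le16k^{-p}(1+\Sigma^2/k)^2$.

Stirling's formula gives $\Pr(\Sigma=m\mid k)\,(1+m^2/k)^2=O(k^{-1/2})$, uniformly in $m$. Moreover, $k-2$ is binomial with parameters $(M,\gamma)$, so $\Pr(k<\gamma M/2)\le e^{-\gamma M/8}$. Therefore, uniformly in $o$ and $s$,

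$$\mathbb E_o[\mathbf 1_{\mathcal E}\varphi^2\mid s]=O\big(\mathbb E\,k^{-p-1/2}\big)=O(M^{-p-1/2}).$$

Since $\beta_o(s)\mathbf 1_{\mathcal E}$ depends only on the conditioning variables, we may replace $f$ by $\varphi$ in $q_\eta(o)$. The Cauchy–Schwarz inequality then gives

$$\frac{(q_\eta(o)-q_0(o))^2}{q_0(o)}\le\eta^2\pi_M^{-1}\,\mathbb E_o\big[\beta_o(s)\mathbf 1_{\mathcal E}\varphi^2\big].$$

Summing over $o$ and using $\pi_M^{-1}=O(\sqrt M)$ proves the claim. $\square$

**Proof of Theorem 2.** Take $\eta=7\varepsilon/J$ for $\langle K\rangle$ and $\eta=7\varepsilon/J^2$ in the other cases. The target values in $\varrho_0$ and $\varrho_\eta$ differ by more than $2\varepsilon$. The two distributions of the full measurement record must then have total variation distance at least $1/3$. By Pinsker's inequality, their relative entropy is at least $2/9$.

Relative entropy is bounded by the divergence in Lemma C1, and that lemma holds whatever the earlier outcomes were. By the chain rule, each shot contributes $O(\eta^2M^{-p})$. At least a constant times $M^p/\eta^2$ shots are therefore needed. $\square$

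The instance above is static, so the bound also holds for ordinary squared-Hamiltonian cost functions. The proof allows two extensions.

- *Driven instances.* Reserve any number of idle qubits and drive them. Put them and the clock in a Floquet eigenstate, and let $\lambda$ be its quasienergy. The proof is unchanged because $e_o$ is arbitrary.
- *Shallow circuits.* Suppose a depth-$d$ nearest-neighbor circuit on a chain of physical qubits precedes the single-qubit measurements. Place the active qubits $2d+1$ sites apart. Their light cones are disjoint, so each effect factorizes after the idle qubits are traced out. The bounds then hold with $L/(2d+1)$ in place of $L$.

## Appendix D: Properties of the rotating pool

We prove Theorem 3.

(a) The strings $P$ and $P'$ anticommute, so $A^2=I$ and $e^{-i\theta A}=\cos\theta-iA\sin\theta$. Each gate therefore changes $n$ by at most one. A cyclic clock with $2^{n_a}>2(G+W)$ levels never wraps around.

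We have $A=U(t)PU(t)^\dagger$, where $U(t)$ rotates the qubit on which $P$ and $P'$ differ by the angle $\pm\Omega t$ about the third Pauli axis. In the Fourier basis of the clock, $\Omega t=2\pi j/2^{n_a}$ is linear in the bits of $j$. So $U$ is a product of $n_a$ controlled rotations. The changes of clock basis cost $O(n_a^2)$ gates.

(b) Each gate acts as multiplication by a unitary function of $t$. Thus $\psi(t)=V(t)\phi_{\rm p}$, and $t$ enters only through classical gate angles.

(c) Write $V=\sum_nS^nV_n$. In both procedures, the unnormalized physical state for the outcome $(\nu,\vartheta)$ is

$$(4W)^{-1/2}\sum_me^{-im\vartheta}g_mV_{\nu-m}\phi_{\rm p}.$$

(d) Work in the Banach algebra of periodic $C^1$ matrix functions. Let $\mathcal G$ be the closure of the group generated by the pool gates. By the Trotter and group-commutator formulas,

$$\mathfrak g=\{E:e^{\theta E}\in\mathcal G\text{ for all real }\theta\}$$

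is a closed real Lie algebra. Adding and subtracting the operators (6) shows that it contains $iP$, $i\cos(\Omega t)P$ and $i\sin(\Omega t)P$ for all strings of weight one or two.

The constant elements generate $\mathfrak{su}(2^L)$. For $f=\cos\Omega t$ or $f=\sin\Omega t$, the set $\{E\in\mathfrak{su}(2^L):fE\in\mathfrak g\}$ is a nonzero ideal. By simplicity it is all of $\mathfrak{su}(2^L)$. Since $[fE,f'E']=ff'[E,E']$, the algebra $\mathfrak g$ contains every trigonometric polynomial with values in $\mathfrak{su}(2^L)$. By density it contains every $C^1$ loop in $\mathfrak{su}(2^L)$.

Hence $\mathcal G$ contains a neighborhood of the identity in the group of $C^1$ loops in $SU(2^L)$. That group is connected because $SU(2^L)$ is simply connected, so it equals $\mathcal G$.

The map $V\mapsto V\phi_{\rm p}$ is a fiber bundle over the unit sphere with connected fiber. Every Floquet state is therefore $V(t)\phi_{\rm p}$ for some $C^1$ loop $V$. Approximating this loop in $C^1$ gives uniform convergence of $\psi(t)$. It also gives $C\to0$, because $K$ acts as $H(t)-\lambda-i\partial_t$. $\square$

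## Appendix E: Expectation value of an operator

We prove Theorem 4. Expanding in harmonics,

$$\langle\Phi(t)|O|\Phi(t)\rangle=\sum_ro_re^{ir\Omega t},\qquad o_r=\langle\Phi|S^{-r}O|\Phi\rangle .$$

We bound $o_r$ by a nested-commutator argument of the kind used for heating rates [18].

Since $\Phi$ is an eigenvector, $\langle[K,S^{-r}F]\rangle=0$. This gives $r\Omega\langle S^{-r}F\rangle=\langle S^{-r}[K,F]\rangle$. Iterating $k$ times,

$$|r\Omega|^k|o_r|\le\|\mathrm{ad}_K^kO\|_1 .$$

After $j$ commutators, the weight is at most $(j+1)w$ and the harmonics are at most $jR$. The next commutator multiplies the norm by at most $jR\Omega+2(j+1)wJ\le2w(j+1)\Lambda$. Hence

$$|o_r|\le k!\,\Big(\frac{2w\Lambda}{|r|\Omega}\Big)^k .$$

Choosing $k=\lfloor|r|/\ell\rfloor$ gives $|o_r|\le e^{1-|r|/\ell}$. Therefore $\sum_{|r|>\rho}|o_r|\le2e\ell e^{-\rho/\ell}\le\varepsilon/4$.

By Lemma A1, $\mathbb Eu(t)=\sum_{|r|\le\rho}e^{ir\Omega t}\langle\psi|S^{-r}O|\psi\rangle$. With $d=\|\psi-\Phi\|$, each coefficient differs from $o_r$ by at most $2d$. The bias is thus at most $\varepsilon/4+2d(2\rho+1)\le\varepsilon/2$.

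For the variance, $\widetilde O^2=\xi_O^2$ is independent of $\vartheta$ and has mean at most $3^w$. Since $\|\Phi(t)\|=1$ for all $t$, we have $\langle\Phi|S^r|\Phi\rangle=0$ for $r\ne0$. So $|\mathbb Ee^{ir\vartheta}|\le2d$ for $0<|r|\le2\rho$. Using $c_r\ge\frac12$ for $|r|\le\rho$,

$$\mathbb Eu(t)^2\le4\cdot3^w\big[(2\rho+1)+2d(2\rho+1)^2\big]\le\kappa\rho .\qquad\square$$
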